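\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\klie}{\mathfrak k}
\newcommand{\glie}{\mathfrak g}
\newcommand{\zlie}{\mathfrak z}
\newcommand{\alie}{\mathfrak a}
\newcommand{\AAA}{\mathscr A}
\newcommand{\SSS}{\mathscr S}
\newcommand{\GGG}{\mathscr G}
\newcommand{\RRR}{\mathscr R}
\newcommand{\EEE}{\mathscr E}
\newcommand{\BBB}{\mathscr B}
\newcommand{\KKK}{\mathscr K}
\newcommand{\fX}{\mathscr X}
\newcommand{\imag}{\mathbf i}
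\newcommand{\mm}{\mathbf m}
\newcommand{\db}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lie}{Lie}

\title{A Hitchin--Kobayashi correspondence\\ with arbitrary right hand side}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Hitchin--Kobayashi correspondence of Mundet i Riera decides when the moment map of Yang--Mills--Higgs theory takes a given central value on a complex gauge orbit. In this paper we determine \emph{all} the values which it takes on the orbit. We prove that an arbitrary smooth section of the adjoint bundle is attained if and only if a stability condition holds. We also compute the distance from any section to the set of attained values. For a holomorphic vector bundle this tells which functions are the eigenvalues of the mean curvature of a Hermitian metric.

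\subsection{The equation}

Let $K$ be a compact connected Lie group with complexification $G$, and let $E\to X$ be a principal $K$ bundle over a compact Hermitian manifold of positive dimension. Let $F$ be a Kaehler manifold with a holomorphic action of $G$ and a moment map $\mu$ for $K$. Given a connection $A$ on $E$ and a section $\Phi$ of $E\times_KF$, we look for a complex gauge transformation $g$ such that
\begin{equation}\label{hk}
\Lambda F_{g(A)}+\mu(g(\Phi))=c .
\end{equation}
Here $c$ is any smooth section of $E\times_{\Ad}\klie$. It need not be central, and its conjugacy class and its stabiliser may change from point to point.

Conjugate $\imag c(x)$ into the positive Weyl chamber and average over $X$. Call the result $[c]$. Our main theorem (theorem \ref{main}) says that, for a simple pair $(A,\Phi)$, equation (\ref{hk}) has a solution if and only if the stability inequalities of \cite{Mu1} hold with $[c]$ in the place of the central parameter. There is also a criterion for nonsimple pairs. Theorem \ref{dist} says that the infimum over $g$ of the $L^p$ norm of the error in (\ref{hk}) equals the worst normalised violation of these inequalities, for every $1\leq p\leq\infty$.

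\subsection{Earlier correspondences}

The theorem of Mundet i Riera (\cite[chapter 2]{Mu1}, \cite{Mu2}) extends those of Donaldson \cite{Do} and Uhlenbeck and Yau \cite{UY}. It assumes that $c$ is constant and central, that the pair is simple, that $X$ is Kaehler, that $F_A^{0,2}=0$, and that the metric on $\klie$ comes from a representation. It is suggested in \cite{Mu1} that the last two conditions can be relaxed. We assume none of the five.

L\"ubke and Teleman \cite{LT2} proved the correspondence for polystable holomorphic oriented pairs on Gauduchon manifolds, when the action on $F$ is energy complete. Trautwein \cite{Tr} proved a semistable correspondence and a sharp moment--weight inequality on Riemann surfaces, for fibres which are analytic, holomorphically aspherical and convex at infinity, under a boundedness hypothesis on the pair. In both works $c$ is central. Even for central $c$, theorem \ref{dist} extends the sharp inequality to all dimensions and all fibres. We do not address the convergence of the flow or the uniqueness of the optimal weight, which are also treated in \cite{Tr}.

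More is known for vector bundles. Semistable bundles have approximate Hermite--Einstein metrics \cite{Ja,NZ}. For unstable bundles the mean curvature can be made to approach the Harder--Narasimhan type in $L^p$, $p<\infty$; see \cite{AB,DW,Sib} and, on Gauduchon manifolds, Li, Zhang and Zhang \cite{LZZ}. The last paper also finds the best bounds for the extreme eigenvalues. These results approximate or bound the eigenvalues, whereas we prescribe them. Wang, Yang and Yau \cite{WYY1,WYY2} have recently prescribed the Hermitian form $h((\imag\Lambda F_h-\lambda)\,\cdot,\cdot)$, when it is positive definite and $\lambda$ is below the least slope. That is a different equation: the unknown $h$ is used to lower an index, so the datum does not fix the eigenvalues of $\imag\Lambda F_h$.

\subsection{Contents of the paper}

Section \ref{statement} contains the definitions and the statements. In section \ref{degree} we prove that stability depends only on the complex gauge orbit. Section \ref{estimates} gives the a priori estimates, and section \ref{proof} the proofs of the theorems. Section \ref{example} works out the case of filtered vector bundles. Two auxiliary lemmas are proved in the appendix.

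The $C^0$ estimate adapts the compactness argument of Uhlenbeck and Yau \cite{UY} and Simpson \cite{Si}, in the form used in \cite{Mu1}. The $C^1$ estimate goes back to Donaldson \cite{Do}. The use of rapidly traversed loops with given average is borrowed from Gromov's convex integration \cite{Gr}. What is new is the relaxed equation of subsection \ref{relax}, and the degree argument which turns it into an exact solution of (\ref{hk}).

\subsection{Notations}

Everything is smooth unless we say otherwise. We write $\imag=\sqrt{-1}$, $\klie_E=E\times_{\Ad}\klie$, and $L^p_k$ for the Sobolev spaces. As in \cite{Mu1}, $\AAA$ is the space of connections on $E$, $\SSS=\Gamma(E\times_KF)$, and $\GGG_K\subset\GGG_G$ are the real and complex gauge groups. The vector field generated on $F$ by $s\in\glie$ is $\fX_s$.

\section{Stability and statement of the correspondence}\label{statement}

\subsection{The Lie group}

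Fix any invariant metric on $\klie$. Use it to identify $\klie^*$ with $\klie$, and extend it to a Hermitian metric on $\glie$. By lemma \ref{trace} there is a faithful unitary representation $W=\bigoplus W_j$ of $K$, and there are numbers $w_j>0$, such that
$$\la a,b\ra=\tr(ab^*),\qquad\text{where }\tr=\sum w_j\Tr_{W_j}.$$
We regard $G$ and $\glie$ as sets of block diagonal matrices, and we use the same formula for the metric on all such matrices. The elements of $\imag\klie$ are Hermitian. Put $V=\bigoplus V_j=E\times_KW$.

Let $\alie_+\subset\imag\klie$ be a closed Weyl chamber. The $K$ orbit of $a\in\imag\klie$ meets $\alie_+$ in one point $a^+$, and $-\alie_+$ in one point $a^-$. We recall that
\begin{equation}\label{weyl}
\min_{k\in K}\la\Ad(k)a,b\ra=\la a^+,b^-\ra .
\end{equation}

\subsection{The setting}

Let $X$ be a compact connected complex manifold of dimension $n\geq1$, with a Gauduchon metric $\omega$ (that is, $\partial\db\omega^{n-1}=0$) of volume $1$. The operator $\square=\imag\Lambda\db\partial$ on functions has the same principal part as $\frac12d^*d$, and $\int_X\square f=0$ for every $f$.

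We assume that $G$ acts holomorphically on the Kaehler manifold $F$, and that $K$ preserves the metric and has an equivariant moment map $\mu$. No compactness, completeness or growth condition is imposed. A {\bf pair} is any $(A,\Phi)\in\AAA\times\SSS$; we require neither $F_A^{0,2}=0$ nor $\db_A\Phi=0$. The group $\GGG_G$ acts on connections by $\db_{g(A)}=g\circ\db_A\circ g^{-1}$, so that
\begin{equation}\label{curv}
g^{-1}(\Lambda F_{g(A)})g=\Lambda F_A+\Lambda\db_A(h^{-1}\partial_Ah),\qquad h=g^*g .
\end{equation}
It is convenient to work with Hermitian elements. Given $c\in\Omega^0(\klie_E)$ we set
$$\mm(A,\Phi)=\imag(\Lambda F_A+\mu(\Phi)),\qquad \eta=\imag c,\qquad [c]=\int_X\eta^+\in\alie_+ .$$

\subsection{Maximal weights}

For $y\in F$ and $\xi\in\imag\klie$ let $\lambda_t(y;\xi)=\la\imag\mu(e^{t\xi}y),\xi\ra$. With the sign convention of \cite{Mu1},
\begin{equation}\label{mono}
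\frac{d}{dt}\lambda_t(y;\xi)=|\fX_\xi(e^{t\xi}y)|^2 .
\end{equation}
The {\bf maximal weight} is $\lambda(y;\xi)=\lim_{t\to\infty}\lambda_t(y;\xi)\in\RR\cup\{\infty\}$. In \cite{Mu1} it is written $\lambda(y;-\imag\xi)$.

\subsection{Reductions of the structure group}\label{red}

\begin{definition}
A {\bf weighted reduction} for $A$ is a section $\xi\in L^2_1(\imag\klie_E)$ such that, almost everywhere, $\xi^-$ equals a constant $\chi$ and $\db_A\xi$ takes values in the sum of the eigenspaces of $\ad\xi$ with negative eigenvalue. We call $\chi$ the {\bf type} of $\xi$. The {\bf degree} of $\xi$ is
$$\deg_A(\xi)=\int_X\la\imag\Lambda F_A,\xi\ra+\int_X\la(-\ad\xi)^{-1}\db_A\xi,\db_A\xi\ra .$$
We denote by $\RRR(A)$ the set of weighted reductions. Note that $|\xi|=|\chi|$ is constant.
\end{definition}

Let us translate this into filtrations. Suppose that $\xi\in L^2_1(\imag\klie_E)$ has constant eigenvalues $a_1<\dots<a_q$ on $V$. Let $\pi_k$ be the orthogonal projection onto the sum of the first $k$ eigenbundles. It is a polynomial in $\xi$, so it lies in $L^2_1$. Differentiating $\pi_k^2=\pi_k$ and $[\xi,\pi_k]=0$, we find that the $(i,j)$ block of $\db_A\pi_k$ is $-(\db_A\xi)_{ij}/|a_i-a_j|$ if exactly one of $i,j$ is $\leq k$, and is zero otherwise. So the condition on $\db_A\xi$ means that every $\pi_k$ is {\bf weakly holomorphic}, that is, $(1-\pi_k)\db_A\pi_k=0$. It also follows that
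\begin{equation}\label{degfilt}
\deg_A(\xi)=a_q\,d(A,\Id)+\sum_{k<q}(a_k-a_{k+1})\,d(A,\pi_k),
\end{equation}
where $d(A,\pi)=\int_X\big(\tr(\pi\,\imag\Lambda F_A)-|\db_A\pi|^2\big)$.

\begin{remark}\label{UYrem}
Suppose that $F_A^{0,2}=0$. By the regularity theorem of Uhlenbeck and Yau \cite{UY,Po}, a weakly holomorphic $L^2_1$ projection is the projection onto a saturated coherent subsheaf, which is a subbundle off an analytic set of codimension at least $2$. Conversely, the projection onto such a subsheaf of $V_j$ lies in $L^2_1$, and $d(A,\pi)$ is $w_j$ times its degree, normalised with the factor $2\pi$ (see \cite{LT1}). Hence in this case the weighted reductions are the sections $g_{\sigma,\chi}$ of \cite{Mu1}, where $\sigma$ is a holomorphic parabolic reduction defined off codimension $2$ and $\chi$ is an antidominant character, and (\ref{degfilt}) is $\deg(\sigma,\chi)$. If $F_A^{0,2}\neq0$ we make no claim on the regularity of weighted reductions. The proofs of theorems \ref{main} and \ref{dist} do not use this remark.
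\end{remark}

\subsection{Stability, simple pairs and the correspondence}

For $\xi\in\RRR(A)$ of type $\chi$, the {\bf total degree} and the {\bf $c$-total degree} are
$$T(\xi)=\deg_A(\xi)+\int_X\lambda(\Phi;\xi),\qquad T^c(\xi)=T(\xi)-\la[c],\chi\ra .$$
They take values in $\RR\cup\{\infty\}$. For constant central $c$, the second one is the quantity defined in \cite{Mu1}. Let $\zlie_\Phi$ be the space of central $z\in\imag\klie$ such that $\fX_z$ vanishes along $\Phi$. We view its elements as constant sections of $\imag\klie_E$.

\begin{definition}
The pair $(A,\Phi)$ is {\bf $c$-semistable} if $T^c(\xi)\geq0$ for all $\xi\in\RRR(A)$. It is {\bf $c$-stable} if, in addition, equality holds only for $\xi\in\zlie_\Phi$. It is {\bf simple} if every pointwise semisimple element of $\Lie\GGG_G$ which fixes it is a central constant.
\end{definition}

A pair which is simple in the sense of \cite{Mu1} is simple in this sense and has $\zlie_\Phi=0$.

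\begin{definition}\label{poly}
The pair $(A,\Phi)$ is {\bf $c$-polystable} if there are $g\in\GGG_G$, a torus $\TT\subset K$ (possibly trivial) with centraliser $K'$, and a reduction $E'\subset E$ to $K'$, such that
\begin{enumerate}
\item $g(A)$ comes from a connection on $E'$, $g(\Phi)$ takes values in $E'\times_{K'}F^{\TT}$, and $c$ takes values in $E'\times_{\Ad}\klie'$;
\item as a pair on $E'$, with the orthogonal projection of $\mu$ to $\klie'$ as moment map, $g(A,\Phi)$ is $c$-stable.
\end{enumerate}
\end{definition}

\begin{theorem}[Hitchin--Kobayashi correspondence]\label{main}
Let $(A,\Phi)$ be any pair and let $c\in\Omega^0(\klie_E)$ be any section.
\begin{enumerate}
\item If $(A,\Phi)$ is $c$-stable, then some $g\in\GGG_G$ solves (\ref{hk}). If $(A,\Phi)$ is simple, the converse is true.
\item In general, (\ref{hk}) has a solution if and only if $(A,\Phi)$ is $c$-polystable.
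\item If $c$ takes central values, the pairs $g(A,\Phi)$ solving (\ref{hk}) form at most one $\GGG_K$ orbit.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{dist}
For any pair $(A,\Phi)$, any $c\in\Omega^0(\klie_E)$ and any $1\leq p\leq\infty$,
\begin{equation}\label{mw}
\inf_{g\in\GGG_G}\|\Lambda F_{g(A)}+\mu(g(\Phi))-c\|_{L^p}
=\max\Big\{0,\ \sup_{0\neq\xi\in\RRR(A)}\frac{-T^c(\xi)}{|\xi|}\Big\}.
\end{equation}
If this number is positive, the supremum is attained. If it is zero, that is, if the pair is $c$-semistable, there are $g_j\in\GGG_G$ such that $\Lambda F_{g_j(A)}+\mu(g_j(\Phi))\to c$ in $C^\infty$.
\end{theorem}

The following analogue of Kirwan's convexity theorem \cite{Ki} is an immediate consequence.

\begin{corollary}\label{convex}
The set of values of $\Lambda F+\mu$ on the $\GGG_G$ orbit of $(A,\Phi)$ has the same closure in $\Omega^0(\klie_E)$ for the $C^\infty$ and the $L^1$ topologies. This closure is $\{c\mid[c]\in\Pi\}$, where $\Pi$ is the closed convex set
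$$\Pi=\{a\in\alie_+\mid\la a,\xi^-\ra\leq T(\xi)\text{ for all }\xi\in\RRR(A)\}.$$
\end{corollary}

Here is the idea of the proof. If $c$ is not central, (\ref{hk}) is not $\GGG_K$ invariant, so it is not the critical point equation of a functional on $\GGG_K\backslash\GGG_G$. Writing $g=\kappa^{-1}e^s$ with $\kappa\in\GGG_K$, it reads $\mm(e^s(A,\Phi))=\Ad(\kappa)\eta$. We first replace the right hand side by a point $R(s)$ of the convex hull of the adjoint orbit of $\eta$, chosen so as to almost minimise $\la R(s),s\ra$. Stability implies that this relaxed equation has Leray--Schauder degree one. We then write $R(s)$ as a weak limit of sections $\Ad(\kappa_j(s))\eta$. Such a perturbation does not change the degree, so for large $j$ we get an exact solution. The last step uses $\dim X>0$, and the theorem is false when $X$ is a point.

\section{Properties of the total degree}\label{degree}

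\subsection{A lower bound}

\begin{lemma}\label{lower}
For $\xi\in\RRR(A)$ we have
$$T(\xi)\geq\int_X\la\mm(A,\Phi),\xi\ra,\qquad T^c(\xi)\geq\int_X\la\mm(A,\Phi)-\eta,\xi\ra .$$
The first inequality is an equality if and only if $d_A\xi=0$ and $\fX_\xi(\Phi)=0$. Equality in the second implies equality in the first.
\end{lemma}

\begin{proof}
The second term of $\deg_A(\xi)$ is nonnegative, and vanishes exactly when $\db_A\xi=0$. As $\xi$ is Hermitian this means $d_A\xi=0$, and then $\xi$ is smooth. By (\ref{mono}), $\lambda(\Phi;\xi)\geq\lambda_0(\Phi;\xi)$, with equality exactly where $\fX_\xi(\Phi)=0$. Finally, $\int_X\la\eta,\xi\ra\geq\la[c],\chi\ra$ by (\ref{weyl}).
\end{proof}

\subsection{Invariance under the complex gauge group}

For $\xi\in\imag\klie$ let $P_\xi$ be the parabolic subgroup of those $b\in G$ for which $e^{t\xi}be^{-t\xi}$ converges as $t\to\infty$. We have $G=KP_\xi$, and $K\cap P_\xi$ centralises $\xi$. For $g=kb$, with $k\in K$ and $b\in P_\xi$, put $g*\xi=\Ad(k)\xi$. On each adjoint orbit this is the usual smooth action of $G$ on a flag manifold. The increasing filtration of $W$ defined by $g*\xi$ is the image under $g$ of the one defined by $\xi$.

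The next lemma is proved in \cite{Te,Mu3} under completeness or growth conditions. A standard argument on convex functions shows that they can be omitted.

\begin{lemma}\label{weightinv}
We have $\lambda(gy;g*\xi)=\lambda(y;\xi)$ for all $g\in G$, $y\in F$ and $\xi\in\imag\klie$.
\end{lemma}

\begin{proof}
By $K$ equivariance and symmetry it suffices to show that $\lambda(by;\xi)\leq\lambda(y;\xi)$ for $b\in P_\xi$. We may assume that $\lambda(y;\xi)<\infty$. The integral of the moment map \cite[section 2.2]{Mu1} is a smooth function $\Psi$ on $K\backslash G$ with $\frac d{dt}\Psi(Ke^{t\zeta}g)=\lambda_t(gy;\zeta)$ for all $\zeta\in\imag\klie$ and $g\in G$. The curves $Ke^{t\zeta}g$ are the geodesics of the nonpositively curved space $K\backslash G$, so $\Psi$ is convex by (\ref{mono}).

The geodesics $\gamma_0(t)=Ke^{t\xi}$ and $\gamma_1(t)=Ke^{t\xi}b$ stay within some distance $C$ for $t\geq0$. Let $\sigma_t:[0,t]\to K\backslash G$ be the geodesic from $\gamma_1(0)$ to $\gamma_0(t)$. For $0\leq u\leq t$, convexity of the distance gives $\operatorname{dist}(\sigma_t(u),\gamma_1(u))\leq Cu/t$, and convexity of $\Psi$ gives
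$$\Psi(\sigma_t(u))\leq\Big(1-\frac ut\Big)\Psi(\gamma_1(0))+\frac ut\big(\Psi(\gamma_0(0))+t\lambda(y;\xi)\big).$$
Letting $t\to\infty$ we get $\Psi(\gamma_1(u))\leq\Psi(\gamma_1(0))+u\lambda(y;\xi)$. Divide by $u$ and let $u\to\infty$.
\end{proof}

\begin{prop}\label{inv}
For $g\in\GGG_G$, the map $\xi\mapsto g*\xi$ is a bijection $\RRR(A)\to\RRR(g(A))$ which preserves types. The total degree of $g*\xi$ for $g(A,\Phi)$ equals that of $\xi$ for $(A,\Phi)$. In particular, $c$-stability and $c$-semistability depend only on the $\GGG_G$ orbit.
\end{prop}

\begin{proof}
Let $\pi$ be a weakly holomorphic $L^2_1$ projection of $V_j$. Its rank is an integer valued $L^2_1$ function, hence constant. Let $\pi^g$ be the projection onto $g(\operatorname{Im}\pi)$. By lemma \ref{weightinv} and (\ref{degfilt}), it suffices to show that $\pi^g$ is weakly holomorphic for $g(A)$ and that $d(g(A),\pi^g)=d(A,\pi)$. We may take $w_j=1$.

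View $\pi$ as an $L^2_1$ section $\sigma$ of a Grassmann bundle $Y\to X$. Weak holomorphicity is a condition on the $1$-jet of $\sigma$ at almost every point $x$: a smooth subbundle with this $1$-jet is preserved by $\db_A$ at $x$. This proves the first claim.

Let $h_0$ be the metric of $V_j$ and let $h_1=h_0(g\,\cdot,g\,\cdot)$. The connections $d_A$ and $g^{-1}\circ d_{g(A)}\circ g$ are unitary for $h_0$ and $h_1$ respectively, and both have $(0,1)$ part $\db_A$. Projecting orthogonally for $h_0$ and $h_1$, they induce connections $\nabla_0$ and $\nabla_1$ on the determinant of the tautological bundle over $Y$. Their difference $\zeta=\nabla_1-\nabla_0$ is a smooth $1$-form on $Y$. It satisfies $\zeta+\overline\zeta=d\psi$, where $e^\psi$ is the ratio of the two induced metrics.

Pullbacks of forms by $\sigma$ depend only on its $1$-jet, so we may compute them pointwise as if $\sigma$ were smooth. The Gauss--Codazzi formula gives
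$$d(A,\pi)=\int_X\imag\Lambda\sigma^*F_{\nabla_0},\qquad d(g(A),\pi^g)=\int_X\imag\Lambda\sigma^*F_{\nabla_1}.$$
At a point where $\db_A$ preserves the subbundle, the two projected connections have the same $(0,1)$ part. Hence $\sigma^*\zeta$ has type $(1,0)$, and so $\sigma^*\zeta=\partial(\psi\circ\sigma)$. Moreover $\sigma^*d\zeta=d\sigma^*\zeta$ as currents. Indeed, $\zeta$ is a finite sum of terms $f\,df'$ with $f,f'\in C^\infty(Y)$, and $d(u\,dv)=du\wedge dv$ for $u,v\in L^2_1$. So the difference of the two degrees is the value of the current $\imag\db\partial(\psi\circ\sigma)$ on $\omega^{n-1}/(n-1)!$. This is zero because $\omega$ is Gauduchon.

For the last sentence, note that $\zlie_{g(\Phi)}=\zlie_\Phi$ and that $g*z=z$ for central $z$.
\end{proof}

\section{A priori estimates}\label{estimates}

Fix $(A,\Phi)$ and $c$. For $s\in\Omega^0(\imag\klie_E)$ write $\mm(s)=\mm(e^s(A,\Phi))$. In order to prove both theorems at once, we consider a number $r\geq0$ and a space $\zlie_0$ of central constants in one of two situations:
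\begin{itemize}
\item[(a)] $r=0$, $\zlie_0=\zlie_\Phi$, and the pair is $c$-stable;
\item[(b)] $r>0$, $\zlie_0=0$, and $T^c(\xi)+r|\xi|>0$ for all nonzero $\xi\in\RRR(A)$.
\end{itemize}
In both cases $T^c(\xi)+r|\xi|>0$ for every nonzero $\xi\in\RRR(A)$ which is $L^2$ orthogonal to $\zlie_0$. For $s$ in the fibre of $\imag\klie_E$ over $x$, put
$$\beta(s)=\min_{k}\la\Ad(k)\eta(x),s\ra=\la\eta(x)^+,s^-\ra .$$
The function $\beta$ is continuous and positively homogeneous.

\subsection{A pointwise identity}

For $t>0$ let $\Theta_t(a)=2\int_0^te^{2\tau a}\,d\tau$. This function is positive. As $t\to\infty$ it increases to $-1/a$ if $a<0$, and to $\infty$ if $a\geq0$. The following computation is well known (see \cite{Si,NZ}).

\begin{lemma}\label{identity}
For $s\in\Omega^0(\imag\klie_E)$ we have, at every point,
$$\la\mm(s),s\ra=\square|s|^2+\la\Theta_1(\ad s)\db_As,\db_As\ra+\la\imag\Lambda F_A,s\ra+\lambda_1(\Phi;s).$$
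Hence $\int_X\la\mm(s)-\mm(0),s\ra\geq0$, with equality only if $d_As=0$ and $\fX_s(\Phi)=0$.
\end{lemma}

\begin{proof}
Let $h=e^{2s}$. By (\ref{curv}), and since $s$ commutes with $e^s$,
$$\la\imag\Lambda F_{e^s(A)}-\imag\Lambda F_A,s\ra=\imag\Lambda\db\tr(s\,h^{-1}\partial_Ah)-\imag\Lambda\tr(\db_As\wedge h^{-1}\partial_Ah).$$
The formula for the derivative of the exponential gives $\tr(s\,h^{-1}\partial_Ah)=\partial|s|^2$ and $(h^{-1}\partial_Ah)^*=(\db_Ah)h^{-1}=\Theta_1(\ad s)\db_As$. This proves the identity. The rest follows by integrating and using (\ref{mono}).
\end{proof}

\subsection{The $C^0$ estimate}

\begin{prop}\label{C0}
Assume (a) or (b). There are $\delta>0$ and $M>0$ with the following property. If $s\in\Omega^0(\imag\klie_E)$ is $L^2$ orthogonal to $\zlie_0$ and
\begin{equation}\label{ineq}
\la\mm(s),s\ra\leq\beta(s)+(\delta-r)|s|+2\quad\text{everywhere on }X,
\end{equation}
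then $\sup|s|\leq M$.
\end{prop}

\begin{proof}
Otherwise there are sections $s_j$, orthogonal to $\zlie_0$, which satisfy (\ref{ineq}) with $\delta=1/j$ and have $l_j=\sup|s_j|\to\infty$. Put $u_j=s_j/l_j$. We denote by $C$ constants independent of $j$.

Since $\lambda_1(\Phi;s)\geq\lambda_0(\Phi;s)\geq-C|s|$, lemma \ref{identity} and (\ref{ineq}) give $\square|u_j|^2\leq C/l_j$. The local maximum principle for subsolutions \cite[theorem 9.20]{GT} then gives
\begin{equation}\label{nonzero}
1=\sup|u_j|^2\leq C\big(\|u_j\|_{L^2}^2+1/l_j\big).
\end{equation}
Now integrate (\ref{ineq}), use lemma \ref{identity} and divide by $l_j$. We obtain
\begin{equation}\label{key}
\int_X\Big(\la\Theta_t(\ad u_j)\db_Au_j,\db_Au_j\ra+\la\imag\Lambda F_A,u_j\ra+\lambda_t(\Phi;u_j)-\beta(u_j)+r|u_j|\Big)\leq\frac1j+\frac2{l_j}
\end{equation}
for $t=l_j$. By monotonicity it holds for all $0<t\leq l_j$.

Take $t=1$. Since $|u_j|\leq1$, the operators $\Theta_1(\ad u_j)$ are uniformly positive and the other terms are bounded. As $|d_Au_j|^2=2|\db_Au_j|^2$, the sequence $u_j$ is bounded in $L^2_1$. A subsequence converges to some $\xi$ weakly in $L^2_1$, strongly in $L^2$ and almost everywhere. The limit is orthogonal to $\zlie_0$, and it is nonzero by (\ref{nonzero}).

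Fix $t$. The operators $\Theta_t(\ad u_j)^{1/2}$ are uniformly bounded and converge almost everywhere. So $\Theta_t(\ad u_j)^{1/2}\db_Au_j$ converges weakly in $L^2$ to $\Theta_t(\ad\xi)^{1/2}\db_A\xi$, and the first term of (\ref{key}) is lower semicontinuous. The other terms converge by dominated convergence, because $e^{tu_j}\Phi$ stays in a compact set. Therefore
$$\int_X\Big(\la\Theta_t(\ad\xi)\db_A\xi,\db_A\xi\ra+\la\imag\Lambda F_A,\xi\ra+\lambda_t(\Phi;\xi)-\beta(\xi)+r|\xi|\Big)\leq0\qquad\text{for all }t>0 .$$
Let $t\to\infty$. By monotone convergence, $\db_A\xi$ lies almost everywhere in the sum of the negative eigenspaces of $\ad\xi$. In particular $\db_A\xi$ and its adjoint $\partial_A\xi$ take values in $[\xi,\glie]$. So $d(f(\xi))=0$ for every invariant polynomial $f$. These polynomials separate the $K$ orbits in $\imag\klie$, hence $\xi^-$ is a constant $\chi$. Thus $\xi\in\RRR(A)$ and $\int_X\beta(\xi)=\la[c],\chi\ra$. The limit of the last inequality is $T^c(\xi)+r|\xi|\leq0$, which is a contradiction.
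\end{proof}

\subsection{The $C^1$ estimate}

\begin{lemma}\label{C1}
A set of sections $s\in\Omega^0(\imag\klie_E)$ on which $s$ and $\mm(s)$ are bounded in $C^0$ is bounded in $C^1$.
\end{lemma}

\begin{proof}
Let $h=e^{2s}$. The sections $h$, $h^{-1}$ and $\mu(e^s\Phi)$ are bounded, hence so is $\Lambda F_{e^s(A)}$. In a local unitary frame, (\ref{curv}) gives
$$\Lambda\db\partial h=\Lambda(\db h\,h^{-1}\wedge\partial h)+O(1+|dh|).$$
Suppose that $\sup|d_Ah_j|=|d_Ah_j(x_j)|=1/\epsilon_j\to\infty$ along a sequence, with $x_j\to x$. Take holomorphic coordinates in which $\omega(x)$ is standard. The maps $z\mapsto h_j(x_j+\epsilon_jz)$ are bounded in $C^1$. By the equation and the interior $L^p$ estimates, they are bounded in $L^p_2$ on compact sets for all $p<\infty$. So a subsequence converges in $C^1_{\rm loc}$ to a nonconstant map $h$ from $\CC^n$ to positive Hermitian matrices. This map and its inverse are bounded, and $\Lambda\db(h^{-1}\partial h)=0$. It is smooth by elliptic regularity. This contradicts lemma \ref{liouville}. Hence $h$, and with it $s=\frac12\log h$, is bounded in $C^1$.
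\end{proof}

\section{Proof of the correspondence}\label{proof}

\subsection{Stability implies existence of solutions}

\begin{prop}\label{exist}
In case (a) there is $g\in\GGG_G$ with $\mm(g(A,\Phi))=\eta$. In case (b) there is $g\in\GGG_G$ with $\sup|\mm(g(A,\Phi))-\eta|<r$.
\end{prop}

The proof takes four steps. Let $\delta$ be given by proposition \ref{C0}.

\subsubsection{The relaxed equation}\label{relax}

Choose $b_1,\dots,b_N\in\Omega^0(\klie_E)$ such that, for each $x$, the points $\Ad(e^{b_i(x)})\eta(x)$ are $\delta/2$-dense in the adjoint orbit of $\eta(x)$. To do so, take logarithms of the elements of a fine finite net in $K$, and multiply them by cutoff functions in finitely many trivialisations of $E$. Next choose $\varphi\in C^\infty_c(0,1)$, equal to $1$ outside a set of so small a measure that
$$\eta_i=\int_0^1\Ad(e^{\varphi(\tau)b_i})\eta\,d\tau$$
is everywhere within $\delta/2$ of $\Ad(e^{b_i})\eta$, for all $i$. Then $\min_i\la\eta_i,s\ra\leq\beta(s)+\delta|s|$. On the total space of $\imag\klie_E$ define
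$$\alpha_i(s)=\frac{e^{-N\la\eta_i,s\ra}}{\sum_le^{-N\la\eta_l,s\ra}},\qquad R(s)=\sum_{i=1}^N\alpha_i(s)\,\eta_i .$$
Put $t_i=\la\eta_i,s\ra-\min_l\la\eta_l,s\ra\geq0$. Then $\sum\alpha_it_i\leq\sum t_ie^{-Nt_i}\leq1$, and so
$$\la R(s),s\ra\leq\beta(s)+\delta|s|+1 .$$
Let $v(s)=r^2s/\sqrt{1+r^2|s|^2}$. We have $\la v(s),s\ra\geq r|s|-1$. Also $v=0$ in case (a), and $|v|<r$ in case (b). Set
$$\rho_1(s)=R(s)-v(s),\qquad\rho_0(s)=\mm(0)-C_0s,\qquad\rho_t=(1-t)\rho_0+t\rho_1 .$$
If the constant $C_0>0$ is large enough, then
\begin{equation}\label{rho}
\la\rho_t(s),s\ra\leq\beta(s)+(\delta-r)|s|+2
\end{equation}
holds for $t=0$. We have just seen that it holds for $t=1$, so it holds for all $t\in[0,1]$. The relaxed equation is $\mm(s)=\rho_1(s)$.

\subsubsection{A fixed point problem}

By (\ref{curv}) and the formula for the derivative of the exponential,
$$\mm(s)=S(s)\,d_A^*d_As+Q(s,d_As),\qquad S(s)=\frac{\sinh(\ad s)}{\ad s},$$
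where $Q$ is a smooth fibre preserving map. The operator $S(s)$ preserves $\imag\klie_E$, is symmetric and positive definite, and fixes $s$ and all central elements. Let $L=d_A^*d_A+1$ and fix $p>2n$. The operator $L^{-1}:L^p\to C^1$ is compact. So, for any smooth fibre preserving map $\rho:\imag\klie_E\to\imag\klie_E$, the formula
$$\KKK_\rho(s)=L^{-1}\Big(s+S(s)^{-1}\big(\rho(s)-Q(s,d_As)\big)\Big)$$
defines a continuous map of $C^1(\imag\klie_E)$ to itself which takes bounded sets to precompact sets. For smooth $s$,
\begin{equation}\label{fix}
s-\KKK_\rho(s)=L^{-1}S(s)^{-1}\big(\mm(s)-\rho(s)\big).
\end{equation}
A solution of $s=t\KKK_\rho(s)$ lies in $L^p_2$, so its first derivatives are H\"older continuous. It is then smooth by Schauder theory. Thus the fixed points of $\KKK_\rho$ are the smooth solutions of $\mm(s)=\rho(s)$.

Let $\EEE\subset C^1(\imag\klie_E)$ be the $L^2$ orthogonal complement of $\zlie_0$. We need to know that $\KKK_\rho$ preserves $\EEE$, which requires an argument only in case (a). Let $z\in\zlie_\Phi$. Lemma \ref{lower} and proposition \ref{inv} give $\int_X\la\mm(s),z\ra=T(z)=\int_X\la\mm(0),z\ra$ for all smooth $s$. Since $T^c(\pm z)\geq0$, this number equals $\int_X\la\eta,z\ra$. Both $L$ and $S(s)$ are symmetric and fix $z$. So, by (\ref{fix}) and density, $\KKK_\rho$ preserves $\EEE$ provided that
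\begin{equation}\label{adm}
\int_X\la\rho(s),z\ra=\int_X\la\eta,z\ra\qquad\text{for all }s\in\EEE,\ z\in\zlie_0 .
\end{equation}
All the maps $\rho_t$ satisfy (\ref{adm}), because conjugation does not change the central part of $\eta$.

\subsubsection{The degree of the relaxed equation}

By (\ref{rho}) and proposition \ref{C0}, the fixed points in $\EEE$ of the maps $\KKK_{\rho_t}$, $0\leq t\leq1$, are uniformly bounded in $C^0$. Then $\mm(s)=\rho_t(s)$ is bounded too. By lemma \ref{C1} all these fixed points lie in an open ball $\BBB\subset\EEE$ centred at $0$. Hence the Leray--Schauder degree \cite{LS} of $\Id-\KKK_{\rho_t}$ on $\BBB$ does not depend on $t$.

Suppose that $s=t\KKK_{\rho_0}(s)$ with $t\in[0,1]$. By (\ref{fix}),
$$(1-t)Ls+tS(s)^{-1}\big(\mm(s)-\mm(0)+C_0s\big)=0 .$$
Take the $L^2$ product with $s$. Using $S(s)s=s$ and lemma \ref{identity}, we get $(1-t+tC_0)\|s\|_{L^2}^2\leq0$, so $s=0$. Therefore
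\begin{equation}\label{degone}
\deg(\Id-\KKK_{\rho_1},\BBB,0)=\deg(\Id-\KKK_{\rho_0},\BBB,0)=\deg(\Id,\BBB,0)=1 .
\end{equation}

\subsubsection{From the relaxed equation to the exact one}

Let $\theta_i=\alpha_1+\dots+\alpha_i$, so that $0=\theta_0<\theta_1<\dots<\theta_N=1$. Define a fibre preserving map $\kappa:\imag\klie_E\times\RR/\ZZ\to E\times_{\Ad}K$ by
$$\kappa(s,\theta)=\exp\Big(\varphi\Big(\frac{\theta-\theta_{i-1}(s)}{\alpha_i(s)}\Big)\,b_i\Big)\qquad\text{for }\theta_{i-1}(s)\leq\theta\leq\theta_i(s).$$
It is smooth, since it equals the identity near each hypersurface $\theta=\theta_i(s)$. By construction
\begin{equation}\label{mean}
\int_0^1\Ad(\kappa(s,\theta))\eta\,d\theta=R(s).
\end{equation}
Let $f$ be a Morse function on $X$. For an integer $j\geq1$ and $s$ in the fibre over $x$, put
$$\kappa_j(s)=\kappa(s,jf(x)),\qquad\rho^j(s)=\Ad(\kappa_j(s))\eta(x)-v(s).$$
These maps also satisfy (\ref{adm}).

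\begin{lemma}\label{osc}
As $j\to\infty$, $\KKK_{\rho^j}-\KKK_{\rho_1}\to0$ in the $C^1$ norm, uniformly on $\overline\BBB$.
\end{lemma}

\begin{proof}
Let $H(s,\theta)=S(s)^{-1}\big(\Ad(\kappa(s,\theta))\eta-R(s)\big)$. Then $(\KKK_{\rho^j}-\KKK_{\rho_1})(s)=L^{-1}H(s,jf)$. If the lemma is false, the $C^1$ norm of $L^{-1}H(s_j,jf)$ is bounded away from $0$ for infinitely many $j$ and some $s_j\in\overline\BBB$. Passing to a subsequence, $s_j$ converges uniformly to a continuous section $s$. As $H$ is uniformly continuous on compact sets, $H(s_j,jf)-H(s,jf)\to0$ uniformly.

By (\ref{mean}), the continuous function $H(s(x),\theta)$ has mean zero in $\theta$. By Fej\'er's theorem it is a uniform limit of finite sums $\sum_{l\neq0}H_l(x)e^{2\pi\imag l\theta}$ with continuous coefficients. Since $df\neq0$ almost everywhere, the push forward by $f$ of an integrable density is an integrable density on $\RR$. The Riemann--Lebesgue lemma now shows that $e^{2\pi\imag ljf}$ tends to $0$ weak-$*$ in $L^\infty$ for $l\neq0$. Hence $H(s_j,jf)\to0$ weakly in $L^p$. Since $L^{-1}:L^p\to C^1$ is compact, $L^{-1}H(s_j,jf)\to0$ in $C^1$. This is a contradiction.
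\end{proof}

The compact map $\KKK_{\rho_1}$ has no fixed point on $\partial\BBB$, so $\|s-\KKK_{\rho_1}(s)\|_{C^1}$ has a positive lower bound there. By lemma \ref{osc} and (\ref{degone}), $\Id-\KKK_{\rho^j}$ has degree $1$ on $\BBB$ for large $j$. So there is a smooth $s$ such that
$$\mm(s)=\Ad(k)\eta-v(s),\qquad\text{where }k=\kappa_j(s)\in\GGG_K .$$
For $g=k^{-1}e^s$ we get $\mm(g(A,\Phi))=\eta-\Ad(k^{-1})v(s)$. This proves proposition \ref{exist}, and with it the first assertion of theorem \ref{main}. \qed

\subsection{Existence of solutions implies stability}\label{nec}

Stability and simplicity depend only on the $\GGG_G$ orbit, so we may assume that $\mm(A,\Phi)=\eta$. By lemma \ref{lower}, $T^c(\xi)\geq0$ for all $\xi\in\RRR(A)$, and equality forces $d_A\xi=0$ and $\fX_\xi(\Phi)=0$. Such a $\xi$ is semisimple and fixes the pair. If the pair is simple, then $\xi\in\zlie_\Phi$. This completes the proof of part 1 of theorem \ref{main}.

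\subsection{Uniqueness of solutions}

Suppose that $c$ takes central values, and that $(A,\Phi)$ and $ke^s(A,\Phi)$ are solutions, with $k\in\GGG_K$ and $s\in\Omega^0(\imag\klie_E)$. Then $\mm(s)=\mm(0)$. By lemma \ref{identity}, $e^s$ fixes $(A,\Phi)$. This proves part 3.

\subsection{Nonsimple pairs}

We prove part 2. The centraliser $K'$ of a torus $\TT\subset K$ is compact and connected, so the results above apply to it. Its complexification preserves $F^\TT$, and $\mu(F^\TT)\subset\klie'$ by equivariance. Thus, for the pairs in definition \ref{poly}, a solution of the equation on $E'$ is a solution on $E$. By part 1 applied to $E'$, polystability implies existence.

Conversely, suppose that $\mm(A,\Phi)=\eta$. Regard sections as equivariant maps on $E$, and let $E_0\subset E$ be the holonomy bundle of $A$ through some point. Let $H\subset K$ be the closed subgroup of the elements which commute with the holonomy group and fix $\Phi(E_0)$ pointwise. Let $\TT$ be a maximal torus of $H$, and let $K'$ be its centraliser in $K$. The holonomy group lies in $K'$, so $A$ comes from $E'=E_0K'$. Moreover $\Phi(E')\subset F^\TT$. It follows that $c=\Lambda F_A+\mu(\Phi)$ maps $E'$ to $\klie'$, and that the pair solves the equation on $E'$.

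By subsection \ref{nec} the pair on $E'$ is $c$-semistable, and any weighted reduction $\xi$ on $E'$ with $T^c(\xi)=0$ is parallel and fixes $\Phi$. So $\imag\xi$ is constant on $E_0$, with value in $\Lie H\cap\klie'=\Lie\TT$. This algebra is central in $\klie'$, so $\xi$ is a central constant on $E'$ which fixes $\Phi$. Hence the pair on $E'$ is $c$-stable. This finishes the proof of theorem \ref{main}. \qed

\subsection{Proof of theorem \ref{dist}}

Call $D$ the right hand side of (\ref{mw}). By proposition \ref{inv} and lemma \ref{lower}, for all $g$ and $\xi$,
$$T^c(\xi)\geq\int_X\la\mm(g(A,\Phi))-\eta,g*\xi\ra\geq-|\xi|\,\|\mm(g(A,\Phi))-\eta\|_{L^1}.$$
So the infimum for $p=1$ is at least $D$. Every $r>D$ satisfies (b), so by proposition \ref{exist} the infimum for $p=\infty$ is at most $D$. Since $X$ has volume $1$, this proves (\ref{mw}). If $D>0$ and the supremum were not attained, then $r=D$ would satisfy (b). Proposition \ref{exist} would give an error with $L^\infty$ norm less than $D$, which is impossible.

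Now suppose that $D=0$. By theorem \ref{main} it suffices to approximate $c$ in $C^\infty$ by sections for which the pair is stable. Split $\klie=\klie_0\oplus\klie_1\oplus\dots\oplus\klie_l$ into the centre and the simple ideals, and use subscripts for the components. In a simple Lie algebra, two nonzero dominant elements have positive inner product. So for $i\geq1$ and antidominant $\chi$ we have $-\la[c_i],\chi_i\ra\geq0$. If $c_i\not\equiv0$ we even have $-\la[c_i],\chi_i\ra\geq\gamma|\chi_i|$ for some $\gamma>0$. Replacing an identically zero $c_i$ by a small nonzero section therefore preserves semistability, and we may assume that $c_i\not\equiv0$ for all $i\geq1$.

Let $b=\Lambda F_A+\mu(\Phi)$ and $c'=b_0+C(c_1+\dots+c_l)$, with $C\gamma>\sup|b|$. For $\xi$ of type $\chi$,
$$T^{c'}(\xi)\geq\Big(T(\xi)-\int_X\la\imag b,\xi\ra\Big)+(C\gamma-\sup|b|)\sum_{i\geq1}|\chi_i| .$$
By lemma \ref{lower} the right hand side is nonnegative, and vanishes only for $\xi\in\zlie_\Phi$. So the pair is $c'$-stable. The noncentral parts of $c$ and $c'$ are positive multiples of each other, hence $[(1-t)c+tc']=(1-t)[c]+t[c']$. It follows that the pair is $((1-t)c+tc')$-stable for $0<t\leq1$. Let $t\to0$. \qed

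\begin{remark}
The same proofs apply to the oriented pairs of \cite{LT2}, for connected groups. Let $K$ be normal in a compact connected group $\hat K$ which acts on $F$ as above, and let $E$ be a $\hat K$ bundle. Keep $\GGG_G=\Gamma(E\times_{\Ad}G)$, and replace $\mm$ by its projection to $\imag\klie_E$. In definition \ref{poly}, reduce $E$ to the centraliser of $\TT\subset K$ in $\hat K$. Only two more facts are used. The adjoint orbits of $K$ and $\hat K$ in $\klie$ coincide, and (for lemma \ref{C1}) the component of $\Lambda F_{g(A)}$ orthogonal to $\klie_E$ does not depend on $g$.
\end{remark}

\section{Example: vector bundles and their filtrations}\label{example}

Let $V$ be a holomorphic vector bundle of rank $N$ with a Hermitian metric $h_0$, and let $A$ be its Chern connection. Let $U_1\subset\dots\subset U_l\subset V$ be holomorphic subbundles, and let $\tau_1,\dots,\tau_l>0$. We allow $l=0$. Following \cite{Mu1}, we take $K=\operatorname{U}(N)$ with the trace metric, and we regard the filtration as a section $\Phi$ of a bundle of flag manifolds, with $\imag\mu(\Phi)=\sum\tau_i\pi_{U_i}$. For a saturated subsheaf $V'\subset V$ put
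$$\deg_\tau(V')=\deg(V')+\sum_i\tau_i\rk(V'\cap U_i),$$
where degrees are normalised by $\deg(V)=\int_X\Tr(\imag\Lambda F_A)$. For a metric $h$ on $V$ let $\pi^h_{U_i}$ be the $h$-orthogonal projection onto $U_i$.

\begin{theorem}\label{bundles}
Let $\eta$ be an $h_0$-Hermitian endomorphism of $V$ with eigenvalues $f_1\geq\dots\geq f_N$, and put $\sigma_k=\int_X(f_1+\dots+f_k)$. Suppose that $\sigma_N=\deg_\tau(V)$ and that
\begin{equation}\label{maj}
\sigma_k>\deg_\tau(V')\quad\text{for every saturated subsheaf $V'\subset V$ of rank $k$, }0<k<N .
\end{equation}
Then there are a metric $h$ on $V$ and an isometry $g:(V,h)\to(V,h_0)$ such that
$$\imag\Lambda F_h+\sum_i\tau_i\pi^h_{U_i}=g^{-1}\eta g .$$
If the filtered bundle is not a direct sum of two nonzero holomorphic filtered bundles, these conditions are also necessary.
\end{theorem}

\begin{proof}
With $h=h_0(g\,\cdot,g\,\cdot)$, the equation is (\ref{hk}) for $c=-\imag\eta$. By remark \ref{UYrem}, a weighted reduction $\xi$ is a filtration $0\neq V^1\subsetneq\dots\subsetneq V^q=V$ by saturated subsheaves, together with numbers $a_1<\dots<a_q$. At a generic point, $e^{t\xi}U_i$ converges as $t\to\infty$ to the associated graded subspace. This gives, almost everywhere,
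$$\lambda(\Phi;\xi)=\sum_i\tau_i\Big(a_q\rk U_i+\sum_{k<q}(a_k-a_{k+1})\rk(V^k\cap U_i)\Big).$$
Together with (\ref{degfilt}) we obtain
$$T^c(\xi)=a_q\big(\deg_\tau(V)-\sigma_N\big)+\sum_{k<q}(a_{k+1}-a_k)\big(\sigma_{\rk V^k}-\deg_\tau(V^k)\big).$$
Since $\zlie_\Phi=\RR\Id$, the stated conditions are equivalent to $c$-stability. A semisimple holomorphic endomorphism which preserves the filtration has constant eigenvalues, and its eigenbundles split the filtered bundle. So an indecomposable filtered bundle is a simple pair. Now apply theorem \ref{main}.
\end{proof}

Take $l=0$. The Harder--Narasimhan polygon is the least concave polygon above the points $(\rk V',\deg V')$, and $k\mapsto\sigma_k$ is concave. So (\ref{maj}) holds whenever the second polygon lies strictly above the first between their common endpoints. By corollary \ref{convex}, $\eta$ is a $C^\infty$ limit of mean curvatures $\imag\Lambda F_{g(A)}$ if and only if the two polygons have the same endpoints and the second lies weakly above the first.

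On a Riemann surface every vector bundle is smoothly a sum of line bundles, so any smooth functions are the eigenvalues of some $\eta$. This gives a particularly simple statement.

\begin{corollary}
Let $V$ be an indecomposable holomorphic vector bundle of rank $N$ on a compact Riemann surface. Smooth functions $f_1\geq\dots\geq f_N$ are the eigenvalues of $\imag\Lambda F_h$ for some Hermitian metric $h$ on $V$ if and only if $\int_X\sum f_i=\deg(V)$ and $\int_X(f_1+\dots+f_k)>\deg(V')$ for every holomorphic subbundle $V'$ of rank $k$, $0<k<N$.
\end{corollary}

\appendix

\section{Some useful results}

\subsection{Invariant metrics}

\begin{lemma}\label{trace}
Every invariant metric on $\klie$ has the form $\sum w_j\Tr_{W_j}(ab^*)$, where $w_j>0$ and $\bigoplus W_j$ is a faithful unitary representation of $K$.
\end{lemma}

\begin{proof}
Subtract a small positive multiple of the trace form of a faithful representation. What remains is an invariant metric. So it is the sum of a metric on the centre and of positive multiples of the trace forms of the adjoint representations on the simple ideals. The differentials of the characters of $K$ form a lattice of full rank in the dual of the centre. The convex cone generated by their squares is therefore dense in the cone of semidefinite forms on the centre. Being convex, it contains the interior of that cone.
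\end{proof}

\subsection{A Liouville theorem}

\begin{lemma}\label{liouville}
Let $h$ be a smooth map from $\CC^n$ to positive Hermitian matrices, with $h$ and $h^{-1}$ bounded and $\Lambda\db(h^{-1}\partial h)=0$. Then $h$ is constant.
\end{lemma}

\begin{proof}
Write $h_k=\partial h/\partial z_k$. The equation gives
$$\sum_k\frac{\partial^2h}{\partial z_k\partial\bar z_k}=\sum_kh_k^*h^{-1}h_k\geq0,\qquad
\sum_k\frac{\partial^2(h^{-1})}{\partial z_k\partial\bar z_k}=\sum_kh^{-1}h_kh^{-1}h_k^*h^{-1}\geq0 .$$
So $\la he,e\ra$ and $\la h^{-1}e,e\ra$ are bounded and subharmonic for every vector $e$.

Let $u$ be a bounded subharmonic function. For any $x$, the mean value inequality on $B(x,t+|x|)$ shows that the average of $\sup u-u$ on $B(0,t)$ is at most $(1+|x|/t)^{2n}(\sup u-u(x))$. Hence this average tends to $0$ as $t\to\infty$. By polarisation there is a constant Hermitian matrix $H\geq h$ such that the average of $|h-H|$ on $B(0,t)$ tends to $0$. The average of $|h^{-1}-H^{-1}|$ then tends to $0$ too, and the same argument gives $H^{-1}\geq h^{-1}$. So $h=H$.
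\end{proof}

\end{document}
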